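\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\X{{\mathbf X}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Oba}{\overline{\Omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Vanishing viscosity in metric measure spaces]{The vanishing viscosity limit for eikonal equations\\ in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the metric viscosity solution of the eikonal equation is a limit of viscous approximations. Let $G$ be continuous and strictly increasing with $G(1)=0$. We prove that the solutions of $G(|Du|)=\vep\Delta u$ converge to the solution of $|\nabla u|=1$ in every complete doubling space with a Poincar\'e inequality if and only if
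$\lambda(p-1)\le G(p)\le\lambda p(p-1)$ for some $\lambda>0$. For $G(p)=p^\alpha-1$ this means $1\le\alpha\le2$. No curvature bound is assumed and the Laplacian may be nonlinear. For $\alpha>2$, convergence already fails in the Euclidean plane with a weight bounded between two positive constants. We also treat variable right-hand sides and obtain the corresponding sharp condition for convergence to the Hopf-Lax semigroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
This paper studies the eikonal equation
\begin{equation}\label{eik}
|\nabla u|=f\quad\text{in }\Omega
\end{equation}
in an open subset $\Omega$ of a metric space $(\X,d)$, together with the evolution equation
\begin{equation}\label{hj}
\partial_tu+H(|\nabla u|)=0\quad\text{in }(0,\infty)\times\X.
\end{equation}
Viscosity solutions of such equations were defined through curves by Giga, Hamamuki and Nakayasu \cite{GHN}, and through local slopes by Ambrosio and Feng \cite{AF} and by Gangbo and \'Swi\k{e}ch \cite{GS}. Liu, Shanmugalingam and Zhou \cite{LSZ} proved that for \eqref{eik} in a complete length space both notions agree with that of a Monge solution. See \cite{LSZ2} for discontinuous $f$ and \cite{LW} for \eqref{hj}.

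All these notions are purely metric. In the Euclidean space, viscosity solutions owe their name and much of their physical meaning to another property: they are the limits obtained by adding a term $\vep\Delta u$ and letting $\vep\to0$ \cite{CL}. A metric space with a measure also has a Laplacian \cite{Ch,AGS}. One may therefore ask whether metric viscosity solutions are vanishing viscosity limits. The Euclidean proof does not apply, because it uses test functions with a continuous gradient and a bounded Laplacian.

The limit is understood on networks \cite{CMS,LS}. For more general spaces the known results concern the quadratic Hamiltonian, which the Cole-Hopf transform links to the heat equation. Gigli, Tamanini and Trevisan \cite{GTT} proved convergence to the Hopf-Lax semigroup in $\mathrm{RCD}(K,\infty)$ spaces, using gradient and Laplacian estimates that come from the curvature bound. Without curvature bounds, the closest results are the Varadhan formulas of Norris \cite{No} on Lipschitz manifolds, of Ram\'irez \cite{Ra} and Hino and Ram\'irez \cite{HR} for Dirichlet forms, and of Ohta and Suzuki \cite{OS} on Finsler manifolds. For the basic equation $|Du|-f=\vep\Delta u$ we know of no convergence result even in $\R^N$ with a bounded measurable weight.

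We answer the question in the class of \emph{PI spaces}, that is, complete metric spaces with a doubling measure $\mu$ and a $(1,2)$-Poincar\'e inequality. The answer is positive for the equation just mentioned. In contrast with the Euclidean theory, it depends on the way the Hamiltonian is written, and we identify exactly which ways work.

\subsection{Convergence for the Dirichlet problem}
We write $|Du|$ for the minimal weak upper gradient of $u$ and $\Delta$ for the Laplacian of the energy $\frac12\int|Du|^2d\mu$; see Section~\ref{sec:pre}. Since $\Delta$ does not see null sets, the limit equation has to be posed in the \emph{essential metric}
\begin{equation}\label{ess}
\hat d(x,y)=\sup\{v(x)-v(y):\ v\text{ is Lipschitz and }|Dv|\le1\text{ a.e.}\}.
\end{equation}
This is a geodesic metric comparable to $d$, and $\hat d=d$ in spaces with the Sobolev-to-Lipschitz property. Slopes and lengths are always taken with respect to $\hat d$. For a positive $f\in C(\X)$, let $L_f(x,y)$ be the infimum of $\int_\xi f\,ds$ over all rectifiable curves $\xi$ joining $x$ to $y$.

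We call a nonempty bounded open set $\Omega\subsetneq\X$ \emph{admissible} if it is the interior of its closure. For a Lipschitz function $\zeta$ on $\X$, we consider bounded weak solutions of
\begin{equation}\label{visc}
H(x,|Du_\vep|)=\vep\Delta u_\vep\quad\text{in }\Omega,\qquad u_\vep-\zeta\in N^{1,2}_0(\Omega).
\end{equation}

\begin{thm}[Vanishing viscosity limit]\label{thm conv}
Let $(\X,d,\mu)$ be a PI space. Let $H:\X\times[0,\infty)\to\R$ be continuous with $H(x,0)<0$. Assume that there are positive functions $f,\lambda\in C(\X)$ such that
\begin{equation}\label{H}
\lambda(x)f(x)\,(p-f(x))\le H(x,p)\le\lambda(x)\,p\,(p-f(x))\quad\text{for all }x\in\X,\ p\ge0.
\end{equation}
Let $\Omega$ be admissible, and let $\zeta$ be Lipschitz with $|\zeta(x)-\zeta(y)|\le L_f(x,y)$ for $x,y\in\pO$. Then \eqref{visc} has a solution for every $\vep>0$. As $\vep\to0$, every family of solutions converges in $L^\infty(\Omega)$ to
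\begin{equation}\label{formula}
u(x)=\inf_{y\in\pO}\{\zeta(y)+L_f(x,y)\}.
\end{equation}
\end{thm}

By \cite{GHN,LSZ}, the function \eqref{formula} is the unique curve-based, slope-based and Monge solution of \eqref{eik} in $(\X,\hat d)$ with boundary values $\zeta$. The condition \eqref{H} holds for $H=p^\alpha-f(x)^\alpha$ with $1\le\alpha\le2$, because
\[
\alpha(p-1)\le p^\alpha-1\le\tfrac\alpha2(p^2-1)\le\alpha p(p-1).
\]

Our main result says that both inequalities in \eqref{H} are necessary.

\begin{thm}[Characterization of the convergent approximations]\label{thm main}
Let $G:[0,\infty)\to\R$ be continuous and strictly increasing with $G(1)=0$, and consider
\begin{equation}\label{viscG}
G(|Du_\vep|)=\vep\Delta u_\vep\quad\text{in }\Omega,\qquad u_\vep\in N^{1,2}_0(\Omega).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is $\lambda>0$ such that
\begin{equation}\label{G}
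\lambda(p-1)\le G(p)\le\lambda p(p-1)\quad\text{for all }p\ge0.
\end{equation}
\item[(b)] In every PI space and for every admissible $\Omega$, solutions of \eqref{viscG} exist, and every family of solutions converges in $L^\infty(\Omega)$ to $\hat d(\cdot,\pO)$.
\item[(c)] In every PI space with a linear Laplacian and for every admissible $\Omega$, some family of solutions of \eqref{viscG}, defined for all small $\vep$, converges in $L^\infty(\Omega)$ to $\hat d(\cdot,\pO)$.
\end{enumerate}
Moreover, if no $\lambda$ satisfies the second inequality in \eqref{G}, then \textup{(c)} fails for a rectangle in the Euclidean plane with a measure $\rho\,dx\,dy$, where $K^{-1}\le\rho\le K$ for a constant $K$.
\end{thm}

For $\vep=0$ all the equations in \eqref{viscG} reduce to $|\nabla u|=1$, and the Euclidean stability theorem does not distinguish between them. In PI spaces, the approximation $|Du|^\alpha-1=\vep\Delta u$ always converges precisely when $1\le\alpha\le2$. In our counterexamples the weight can be taken generic in the sense of Baire.

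The second inequality in \eqref{G} can be guessed in one dimension. If $\vep(\rho u')'=\rho\,G(u')$ with $\rho$ and $u'>0$ periodic, then $G(u')/u'=\vep(\log\rho u')'$ has mean zero. The second inequality forces the mean of $u'$ to be at least $1$. Without it, a thin strip in which the weight oscillates at scale $\vep$ can act as a shortcut. The first inequality allows us to pass to weak limits of gradients. To show that it is needed, we construct a PI space on which gradients can oscillate almost everywhere along a sequence of scales.

The proof of Theorem~\ref{thm conv} combines the half-relaxed limits of Barles and Perthame \cite{BP} with energy estimates. The lower bound uses exponential test functions in the spirit of Davies \cite{Da}. The difficulty in the upper bound is that \eqref{H} controls $|Du_\vep|$ only in $L^1$, which is not enough to identify the limit. We overcome this by an estimate at scale $\vep$ based on the theorem of Keith and Zhong \cite{KZ}.

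\subsection{Time-dependent equations}
The same condition, imposed at every level, governs the equation
\begin{equation}\label{par}
\partial_tu_\vep+H(|Du_\vep|)=\vep\Delta u_\vep.
\end{equation}

\begin{thm}[Convergence to the Hopf-Lax semigroup]\label{thm evol}
Let $H:[0,\infty)\to\R$ be continuous and strictly increasing with $H(0)=0$. For $q>0$ set $G_q(p)=(H(qp)-H(q))/q$.
\begin{enumerate}
\item[(i)] Assume that every $G_q$ satisfies \textup{(a)}. Let $\X$ be a compact PI space, $g\in C(\X)$, and let $u_\vep$ be solutions of \eqref{par} in $(0,\infty)\times\X$ with $u_\vep(0)=g$. Then, for every $T>0$, $u_\vep$ converges in $L^\infty((0,T)\times\X)$ to
\begin{equation}\label{HL}
u(t,x)=\min_{y\in\X}\Big\{g(y)+tL\Big(\frac{\hat d(x,y)}t\Big)\Big\},\qquad L(v)=\sup_{p\ge0}\{pv-H(p)\}.
\end{equation}
\item[(ii)] Assume that some $G_q$ violates \textup{(a)}. Then there are a PI space with a linear Laplacian and a Lipschitz function $\psi$ with $|\nabla^\pm\psi|\equiv1$ such that the solution $q\psi-tH(q)$ of \eqref{hj} is not the locally uniform limit of any family of solutions of \eqref{par} defined for all small $\vep$.
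\end{enumerate}
\end{thm}

The hypothesis of (i) implies that $H$ is convex. Part (i) applies to any family of solutions; we do not study existence for \eqref{par} here.

Section~\ref{sec:pre} reviews the Laplacian and the essential metric. We prove Theorem~\ref{thm conv} in Section~\ref{sec:conv}, Theorem~\ref{thm main} in Section~\ref{sec:nec} and Theorem~\ref{thm evol} in Section~\ref{sec:evol}.

\section{Laplacians and metric solutions in PI spaces}\label{sec:pre}

\subsection{Sobolev functions and the Laplacian}
We refer to \cite{BB} for the Newtonian space $N^{1,2}$ and the minimal weak upper gradient $g_u$. A PI space is proper and connected. The space $N^{1,2}_0(\Omega)$ consists of the functions in $N^{1,2}(\X)$ that vanish quasi-everywhere outside $\Omega$. Compactly supported Lipschitz functions are dense in it. It contains the zero extension of every $v\in N^{1,2}(\Omega)$ with $0\le v\le w$ for some $w\in N_0^{1,2}(\Omega)$. For admissible $\Omega$, it satisfies the Sobolev inequality and embeds compactly in $L^2(\Omega)$. Suprema and infima of Sobolev functions are essential ones, and we omit $d\mu$ in integrals.

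By Cheeger's theorem \cite{Ch}, $N^{1,2}$ is reflexive, and there is a linear differential $D$ with values in a measurable normed vector bundle of finite rank such that $|Du|=g_u$ a.e. It obeys the product and chain rules, and $Du=0$ a.e.\ on each level set of $u$.

\begin{defi}[Laplacian]\label{def lap}
Let $u\in N^{1,2}_{loc}(\Omega)$ and $h\in L^1_{loc}(\Omega)$. We write $\Delta u=h$ in $\Omega$ if there is a measurable section $\sigma$ of the dual bundle such that
\[
|\sigma|=|Du|,\qquad\la\sigma,Du\ra=|Du|^2,\qquad\int\la\sigma,D\varphi\ra=-\int h\varphi
\]
for every bounded $\varphi\in N^{1,2}(\X)$ with compact support in $\Omega$.
\end{defi}

The first two identities say that $\sigma$ is a subgradient of $\frac12|\cdot|^2$ at $Du$. Thus $\Delta u=h$ is the Euler-Lagrange equation of $\int(\frac12|Du|^2+hu)$. If the norms are Euclidean, then $\sigma=Du$ and $\Delta$ is linear. If $|Du|\in L^2(\Omega)$ and $h\in L^1(\Omega)$, then every bounded $\varphi\in N^{1,2}_0(\Omega)$ can be used as a test function. For two pairs $(u,\sigma)$ and $(u',\sigma')$ we have
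\begin{equation}\label{mono}
\la\sigma-\sigma',Du-Du'\ra\ge(|Du|-|Du'|)^2.
\end{equation}

Our convergence proofs are unchanged if the norms on the bundle are replaced by uniformly equivalent measurable norms, also in \eqref{ess}. They therefore cover the linear Cheeger Laplacians. They also cover the operators $\operatorname{div}(A\nabla u)$ in $\R^N$ with $A$ symmetric, bounded, measurable and uniformly elliptic, for which $|Du|=|A^{1/2}\nabla u|$.

\subsection{Metric change}
The slopes of a locally Lipschitz function are
\[
|\nabla^\pm u|(x)=\limsup_{y\to x}\frac{(u(y)-u(x))_\pm}{\hat d(x,y)},\qquad|\nabla u|=\max\{|\nabla^+u|,|\nabla^-u|\}.
\]
A Monge solution of \eqref{eik} is a locally Lipschitz function with $|\nabla^-u|=f$ at every point of $\Omega$. The next lemma is well known for Lipschitz manifolds and Dirichlet forms \cite{DP,St}.

\begin{lem}[Essential metric]\label{lem ess}
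The metric $\hat d$ is geodesic and comparable to $d$. If $v$ is $q$-Lipschitz for $\hat d$, then $|Dv|\le q$ a.e. If $v$ is locally Lipschitz in an open set $U$ and $|Dv|\le f$ a.e.\ with $f$ continuous, then $|\nabla v|\le f$ everywhere in $U$.
\end{lem}

\begin{proof}
By doubling and the Poincar\'e inequality, the competitors in \eqref{ess} are uniformly Lipschitz for $d$. Testing with $d(\cdot,y)$ gives the other half of the comparability. The function $\hat d(\cdot,y)$ is a supremum of countably many competitors, so $|D\hat d(\cdot,y)|\le1$ by locality and lower semicontinuity. A $q$-Lipschitz function $v$ is a countable infimum of functions $v(y)+q\hat d(\cdot,y)$, whence $|Dv|\le q$.

If the $\hat d$-balls $B_a(x)$ and $B_b(y)$ are disjoint, the competitor $(a-\hat d(x,\cdot))_+-(b-\hat d(y,\cdot))_+$ shows that $\hat d(x,y)\ge a+b$. Hence approximate midpoints exist, and the proper space $(\X,\hat d)$ is geodesic.

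Finally, let $|Dv|\le q$ in $B_{2r}(x)$ with $q>0$. The function
\[
\max\{0,\min\{(v-v(x))/q+r/2,\ r-\hat d(x,\cdot)\}\},
\]
extended by zero, is a competitor that equals $(v-v(x))/q+r/2$ near $x$. Thus $|\nabla v|(x)\le q$.
\end{proof}

In the rest of this section and in Sections~\ref{sec:conv} and~\ref{sec:evol}, \emph{we write $d$ for $\hat d$}, and balls refer to this metric.

\subsection{Standard estimates}
Doubling gives $\mu(B_R(x))\le C(R/r)^Q\mu(B_r(x))$ for $r\le R$ and some $Q$. Keith and Zhong \cite{KZ} proved that a PI space supports a $(1,q)$-Poincar\'e inequality for some $q<2$. By the Sobolev-Poincar\'e inequalities in geodesic spaces \cite{HK,BB}, there are consequently $q_0\in(1,2)$ and $\nu>1$ such that, for every ball $B$ of radius $r$,
\begin{equation}\label{SP}
\Big(\fint_B|v-v_B|^2\Big)^{1/2}\le Cr\Big(\fint_B|Dv|^{q_0}\Big)^{1/q_0},\qquad
\Big(\fint_B|v|^{2\nu}\Big)^{1/\nu}\le C\fint_B(r^2|Dv|^2+v^2).
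\end{equation}
Applying the second inequality to $\eta v^{\beta/2}$ with $\beta=2\nu^j$, $j\ge0$, gives Moser's estimate in the following form.

\begin{lem}[Moser iteration]\label{lem moser}
Let $v\in N^{1,2}(B_{2r})$ be bounded and nonnegative. Assume that
\[
\int\eta^2v^{\beta-2}|Dv|^2\le A\int(|D\eta|^2+r^{-2}\eta^2)v^\beta
\]
for all $\beta\ge2$ and all Lipschitz $\eta\ge0$ with compact support in $B_{2r}$. Then $\sup_{B_r}v^2\le C\fint_{B_{2r}}v^2$, where $C$ depends only on $A$ and the space.
\end{lem}

\section{Convergence for the Dirichlet problem}\label{sec:conv}

In this section $H$ is as in Theorem~\ref{thm conv}, $\Omega$ is admissible and $\zeta$ is Lipschitz. The condition on $\zeta|_{\pO}$ is used only at the end.

\subsection{Existence}
We adapt the method of Boccardo, Murat and Puel \cite{BMP}. The norms need not be strictly convex, but \eqref{mono} suffices because $H$ involves only $|Du|$.

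\begin{prop}[Existence and a rough bound]\label{prop exist}
The problem \eqref{visc} has a bounded solution. Every bounded solution satisfies $\min_{\Oba}\zeta\le u_\vep\le\max_{\Oba}\zeta+C/\vep$ in $\Omega$, with $C$ independent of $\vep$.
\end{prop}

\begin{proof}
We only use that $-C_0\le H(x,p)\le C_0p^2$ for $x\in\Oba$. Let $u$ be a solution. For $k\ge\max_{\Oba}\zeta$, testing with $(u-k)_+$ gives $\vep\int_\Omega|D(u-k)_+|^2\le C_0\int_\Omega(u-k)_+$. The upper bound follows by Stampacchia's iteration. For $k=\min_{\Oba}\zeta$, testing with $e^{C_0(k-u)_+/\vep}-1$ gives $Du=0$ a.e.\ on $\Omega\cap\{u<k\}$. Hence $u\ge k$.

Let $H_n=\min\{H,n\}$ with $n\ge C_0$. For $h\in L^2(\Omega)$ with $|h|\le n$, let $u_h$ minimize $\int_\Omega(\frac\vep2|Du|^2+hu)$ over $\zeta+N_0^{1,2}(\Omega)$. Then $\vep\Delta u_h=h$, and $u_h$ is bounded by Stampacchia's iteration. By \eqref{mono},
\[
\vep\int_\Omega(|Du_h|-|Du_{h'}|)^2\le-\int_\Omega(h-h')(u_h-u_{h'}).
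\]
The minimizers lie in a compact subset of $L^2(\Omega)$. Thus $h\mapsto H_n(\cdot,|Du_h|)$ is well defined and takes weakly convergent sequences to strongly convergent ones. Schauder's theorem gives a solution $u_n$ for the Hamiltonian $H_n$. The bounds above hold for $u_n$ uniformly in $n$.

Put $p_n=|Du_n|$ and $\Phi(t)=\sinh(8C_0t/\vep)$, so that $8C_0|\Phi|\le\vep\Phi'$. For bounded $v\in\zeta+N_0^{1,2}(\Omega)$, testing with $\Phi(u_n-v)$ gives
\[
\vep\int_\Omega\Phi'(u_n-v)\,p_n(p_n-|Dv|)\le C_0\int_\Omega|\Phi(u_n-v)|(1+p_n^2).
\]
The choice $v=\zeta$ shows that $p_n$ is bounded in $L^2(\Omega)$. Along a subsequence, $u_n\to u$ a.e.\ and weakly in $N^{1,2}(\Omega)$, and $p_n\rightharpoonup\bar p\ge p:=|Du|$. The choice $v=u$ gives
\[
\frac\vep2\int_\Omega\Phi'(u_n-u)(p_n-p)^2\le C_0\int_\Omega|\Phi(u_n-u)|(1+2p^2)-\vep\int_\Omega\Phi'(u_n-u)\,p(p_n-p).
\]
The right-hand side tends to $-8C_0\int_\Omega p(\bar p-p)\le0$. Hence $p_n\to p$ in $L^2$, and $H_n(\cdot,p_n)\to H(\cdot,p)$ in $L^1$. A weak limit $\sigma$ of the corresponding sections $\sigma_n$ satisfies $|\sigma|\le p$. Testing with $u_n-u$ gives $\int_\Omega\la\sigma,Du\ra=\int_\Omega p^2$. So $\sigma$ is as in Definition~\ref{def lap}, and $u$ solves \eqref{visc}.
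\end{proof}

Given solutions $u_\vep$, which equal $\zeta$ outside $\Omega$, we define the half-relaxed limits
\[
u^*(x)=\lim_{r\to0}\ \sup_{\vep<r}\ \sup_{B_r(x)}u_\vep,\qquad u_*(x)=\lim_{r\to0}\ \inf_{\vep<r}\ \inf_{B_r(x)}u_\vep.
\]
They are upper and lower semicontinuous, respectively.

\subsection{The upper bound}
Put $a=\lambda f$ and let $U$ be a bounded open set. We say that a bounded $w\in N^{1,2}(U)$ belongs to $\mathcal S_\vep(U)$ if
\begin{equation}\label{S}
\vep\int\Phi'(w)|Dw|^2\varphi+\int\Phi(w)\,a\,(|Dw|-f)\varphi\le\vep\int\Phi(w)|Dw||D\varphi|
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $U$ and all nondecreasing, continuous, piecewise $C^1$ functions $\Phi\ge0$.

Testing \eqref{visc} with $\Phi(u_\vep)\varphi$ and using the first inequality in \eqref{H}, we get $u_\vep\in\mathcal S_\vep(\Omega)$. We also have
\begin{equation}\label{kato}
\max\{u_\vep,k\}\in\mathcal S_\vep(U)\quad\text{whenever }k\ge\sup_U\zeta,
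\end{equation}
even if $U\not\subset\Omega$. Indeed, test with $\Phi(u_\vep)\min\{(u_\vep-k)_+/\delta,1\}\varphi\in N_0^{1,2}(\Omega)$, drop the nonnegative term coming from the derivative of the middle factor, and let $\delta\to0$. This gives \eqref{S} with the integrals restricted to $\{u_\vep>k\}$. On the remaining set the only nonzero integrand is $-\Phi(k)af\varphi\le0$.

\begin{prop}[Asymptotic subsolution property]\label{prop sub}
Let $w_\vep\in\mathcal S_\vep(U)$ satisfy $|w_\vep|\le M/\vep$, and put $\ol w_\vep(x)=\sup_{B_\vep(x)}w_\vep$. If $\xi$ is a rectifiable curve in $U$ from $x$ to $y$, and $x_\vep\to x$, $y_\vep\to y$, then
\[
\limsup_{\vep\to0}\big(\ol w_\vep(x_\vep)-\ol w_\vep(y_\vep)\big)\le\int_\xi f\,ds.
\]
\end{prop}

\begin{proof}
We drop the index $\vep$ from $w$. Fix $\delta>0$ and let $U_\delta=\{x:d(x,\X\setminus U)>\delta\}$. Below, $\vep$ is small in terms of $\delta$ and $M$, and the constants $C$ do not depend on $\vep$.

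\emph{Step 1: two energy estimates.} Let $k\in\R$, $v=(w-k)_++\vep$ and $\beta\ge2$. In \eqref{S} take $\Phi(w)=v^{\beta-1}-\vep^{\beta-1}$ and $\varphi=\eta^2$. Since $v\ge\vep$, Young's inequality gives
\begin{equation}\label{cacc}
\int\eta^2v^{\beta-2}|Dv|^2\le C\int(|D\eta|^2+\vep^{-2}\eta^2)v^\beta.
\end{equation}
Let $x\in U_\delta$ and $B'=B_{\delta/2}(x)$. With $k=-M/\vep$ and $\beta=2$ we obtain the rough bound $\int_{B'}|Dw|\le C_M\vep^{-2}\mu(B_\delta(x))$.

Now put $a_0=\inf_Ua$, $E=e^{-a_0d(x,\cdot)/(2\vep)}$ and $E_0=e^{-a_0\delta/(4\vep)}$. Taking $\Phi=1$ and $\varphi=(E-E_0)_+$ in \eqref{S}, we get
\[
\int_{B'}E|Dw|\le C\int_{B'}E+2E_0\int_{B'}|Dw|.
\]
By doubling, the first term on the right is at most $C\mu(B_\vep(x))$. So is the second for small $\vep$, because $E_0$ decays exponentially. Hence
\begin{equation}\label{L1}
\fint_{B_{4\vep}(x)}|Dw|\le C\quad\text{for }x\in U_\delta.
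\end{equation}

\emph{Step 2: a sublinear oscillation estimate.} Let $x\in U_\delta$, $k\in\R$, $z=(w-k)_+$ and $S=\vep^{-1}\sup_{B_{8\vep}(x)}z$. By \eqref{cacc},
\begin{equation}\label{L2}
\fint_{B_{4\vep}(x)}|Dz|^2\le C(1+S)^2.
\end{equation}
Let $m=\fint_{B_\vep(x)}z$ and $\vartheta=2-2/q_0\in(0,1)$. Interpolating between \eqref{L1} and \eqref{L2} and using \eqref{SP}, we find $(\fint_{B_{4\vep}(x)}|z-m|^2)^{1/2}\le C\vep(1+S)^\vartheta$. By \eqref{cacc} at level $k+m$, Lemma~\ref{lem moser} applies to $(z-m)_++\vep$. It yields
\begin{equation}\label{osc}
\sup_{B_{2\vep}(x)}z-\fint_{B_\vep(x)}z\le C\vep(1+S)^\vartheta.
\end{equation}

\emph{Step 3: two consequences.} Let $\omega(x)=\vep^{-1}(\sup_{B_{2\vep}(x)}w-\ol w(x))$. Then $\ol w(y)\le\ol w(x)+\vep\omega(x)$ whenever $d(x,y)\le\vep$. Take $k=\ol w(x)$ in Step 2. Chaining along geodesics gives $S\le8\sup_{B_{8\vep}(x)}\omega$, where the supremum of $\omega$ is pointwise. Since $z=0$ in $B_\vep(x)$ and $\vartheta<1$, \eqref{osc} implies
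\[
\omega(x)\le C+\tfrac12\sup_{B_{8\vep}(x)}\omega\quad\text{for }x\in U_\delta.
\]
For $x\in U_{2\delta}$ we iterate this $\lfloor\delta/(8\vep)\rfloor$ times and use $\omega\le2M\vep^{-2}$. We obtain
\begin{equation}\label{lip}
\omega\le C\quad\text{in }U_{2\delta}.
\end{equation}

Next let $x\in U_{3\delta}$, $K\ge1$ and $k=\ol w(x)-K\vep$. Then $S\le K+C$ by \eqref{lip}, and $\sup_{B_\vep(x)}z=K\vep$. So \eqref{osc} gives $\fint_{B_\vep(x)}(K\vep-z)\le C\vep K^\vartheta$, and therefore
\begin{equation}\label{bad}
\mu\big(B_\vep(x)\cap\{w\le\ol w(x)-K\vep\}\big)\le CK^{\vartheta-1}\mu(B_\vep(x)).
\end{equation}

\emph{Step 4: passage to the limit.} After subdividing $\xi$ and decreasing $\delta$, we may assume that $\xi$ lies in a ball $B=B_r(x_0)$ with $B_{2r}(x_0)\subset U_{3\delta}$. By \eqref{lip}, $|\ol w(x')-\ol w(x'')|\le C(d(x',x'')+\vep)$ for $x',x''\in B$. Hence $h_\vep=\inf_{x'\in B}\{\ol w(x')+Cd(x',\cdot)\}$ is $C$-Lipschitz, and there is $C_1$ such that
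\[
|h_\vep-\ol w(x')|\le C_1\vep\quad\text{in }B_\vep(x'),\text{ for every }x'\in B.
\]
Take a sequence $\vep\to0$ realizing the upper limit in the statement. Along a subsequence, $h_\vep-h_\vep(x_0)$ converges uniformly in $B$ to a Lipschitz function $v$. By Lemma~\ref{lem ess}, it suffices to show that $|Dv|\le f$ a.e.\ in $B$.

Fix $K\ge1$ and put
\[
\tilde w=\max\{w,h_\vep-(K+C_1)\vep\},\qquad F=B\cap\{w\le h_\vep-(K+C_1)\vep\}.
\]
Then $\tilde w-h_\vep(x_0)\to v$ uniformly in $B$. Cover $B$ by balls $B_\vep(x_i)$, $x_i\in B$, with bounded overlap. Summing \eqref{bad} gives $\mu(F)\le CK^{\vartheta-1}$. Summing \eqref{L2} with $k=\ol w(x_i)-(K+2C_1)\vep$ gives $\int_{B\setminus F}|Dw|^2\le CK^2$. Thus $D\tilde w$ is bounded in $L^2(B)$ and converges weakly to $Dv$.

Let $\varphi\ge0$ be Lipschitz with compact support in $B$. By \eqref{S} with $\Phi=1$ and by \eqref{L1}, we have $\int a|Dw|\varphi\le\int af\varphi+O(\vep)$. Since $|D\tilde w|\le|Dw|+C\chi_F$, lower semicontinuity yields
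\[
\int a|Dv|\varphi\le\int af\varphi+CK^{\vartheta-1}\sup\varphi.
\]
Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{prop}[Upper bound]\label{prop upper}
We have $u^*\le\zeta$ on $\pO$. If $\xi$ is a rectifiable curve from $x\in\Omega$ to $y\in\pO$ that lies in $\Omega$ except for its endpoint, then $u^*(x)\le\zeta(y)+\int_\xi f\,ds$.
\end{prop}

\begin{proof}
Let $y\in\pO$, $U=B_r(y)$, $k=\sup_U\zeta$ and $w_\vep=\max\{u_\vep,k\}$. As $\Omega$ is admissible, there is $y'\in U\setminus\Oba$, and $\ol w_\vep(y')=k$ for small $\vep$. By \eqref{kato} and Proposition~\ref{prop exist}, we may apply Proposition~\ref{prop sub} to a geodesic from $y$ to $y'$. This gives $u^*(y)\le k+r\sup_Uf$. Letting $r\to0$, we get $u^*(y)\le\zeta(y)$.

For a point $y''\ne y$ of $\xi$, Proposition~\ref{prop sub} with $U=\Omega$ gives $u^*(x)\le u^*(y'')+\int_\xi f\,ds$. Let $y''\to y$ and use the upper semicontinuity of $u^*$.
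\end{proof}

\subsection{The lower bound}
The second inequality in \eqref{H} allows comparison with cones, without any information on their Laplacian.

\begin{prop}[Comparison with cones]\label{prop cone}
Let $x_0\in\Oba$ and $0<q<f(x_0)$. The following holds for every sufficiently small $r>0$. Let $B=B_r(x_0)$ and $\psi=c_0-q\,d(x_0,\cdot)$ with $c_0\in\R$. If $s=(\psi-u_\vep)_+\chi_B$ belongs to $N_0^{1,2}(B\cap\Omega)$ for all small $\vep$, then $\sup s\le C\vep\log(1/\vep)$ for all small $\vep$.
\end{prop}

\begin{proof}
Choose $\Lambda>\lambda(x_0)$ with $\Lambda q<\lambda(x_0)f(x_0)$. By \eqref{H}, there is $c_1>0$ such that $H(x,p)\le\Lambda p(p-q)-c_1p$ for $x$ near $x_0$. For small $p$ we use $H(x_0,0)<0$ instead. Thus, if $r$ is small, there is $c>0$ such that
\[
H(x,p)\le\Lambda p(p-q)-c\quad\text{for all }x\in B,\ p\ge0.
\]
Put $p=|Du_\vep|$ and $v=e^{\Lambda s/\vep}$. On $\{s>0\}$ we have $\la\sigma,Ds\ra\le-p(p-q)$. Let $\beta\ge1$, let $\eta\ge0$ be Lipschitz, and test \eqref{visc} with $(v^\beta-1)\eta^2$. We obtain
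\begin{equation}\label{exp}
\Lambda\int_{\{s>0\}}\big((\beta-1)v^\beta+1\big)p(p-q)\eta^2+c\int(v^\beta-1)\eta^2\le2\vep\int_{\{s>0\}}v^\beta p\,\eta|D\eta|.
\end{equation}
For $\beta=1$ and $\eta=1$, the inequality $p(p-q)\ge-q^2/4$ gives $\int(v-1)\le C$.

For $\beta\ge2$ we use $p(p-q)\ge(p^2-q^2)/2$ and Young's inequality in \eqref{exp}. This gives
\[
\int_{\{s>0\}}v^\beta p^2\eta^2\le C\int(\eta^2+\vep^2|D\eta|^2)v^\beta
\]
with $C$ independent of $\beta$ and $\vep$. Since $|Dv|\le\Lambda\vep^{-1}v(p+q)\chi_{\{s>0\}}$, Lemma~\ref{lem moser} applies to $v$ in every ball of radius $2\vep$ centered in $B$. Recalling that $v=1$ outside $B$, we get
\[
(\sup v)^2\le C\vep^{-Q}\int_{B_{2r}(x_0)}v^2\le C\vep^{-Q}\sup v.
\]
Hence $\sup v\le C\vep^{-Q}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm conv}]
Existence was shown in Proposition~\ref{prop exist}. Let $u$ be given by \eqref{formula}. The assumption on $\zeta$ gives $u=\zeta$ on $\pO$. It also shows that a curve in \eqref{formula} may be stopped when it first meets $\pO$. So $u^*\le u$ in $\Oba$ by Proposition~\ref{prop upper}. Since $\Oba$ is compact, it remains to prove that $u_*\ge u$ in $\Oba$.

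Adding a constant to $\zeta$, we may assume $u\ge0$. If the claim fails, there is $\theta\in(0,1)$ such that $\theta u-u_*$ has a positive maximum over $\Oba$, attained at some $x_0$. This maximum is finite by Proposition~\ref{prop exist}. If $x_0\in\pO$, then $u_*(x_0)<\zeta(x_0)$. Choose $\theta f(x_0)<q'<q<f(x_0)$. Since $|\nabla u|\le f$, and $u_*=\zeta$ outside $\Oba$, we have
\[
u_*\ge u_*(x_0)-q'd(x_0,\cdot)\quad\text{in }B_{2r}(x_0)
\]
for small $r$.

Put $\delta=(q-q')r/4$ and $\psi=u_*(x_0)+\delta-q\,d(x_0,\cdot)$. On the compact set $\{r/2\le d(x_0,\cdot)\le r\}$ we have $\psi\le u_*-\delta$. Hence $\psi<u_\vep$ near this set for small $\vep$. If $r$ is small, we also have $\psi<\zeta$ in $B_r(x_0)\setminus\Omega$. Proposition~\ref{prop cone} therefore applies and gives $u_*(x_0)\ge\psi(x_0)=u_*(x_0)+\delta$, a contradiction.
\end{proof}

\section{Necessity of the two inequalities}\label{sec:nec}

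In this section $G$ is as in Theorem~\ref{thm main}. We treat the equation
\begin{equation}\label{parG}
\partial_tu+G(|Du|)=\vep\Delta u,
\end{equation}
which includes the stationary case. A solution of an equation of this type is a locally bounded function in $H^1_{loc}(L^2_{loc})\cap L^2_{loc}(N^{1,2}_{loc})$ that satisfies it for a.e.\ $t$ in the sense of Definition~\ref{def lap}.

\subsection{A criterion for non-convergence}
Let $(\X,d,\mu)$ be a PI space in which the norms $|\cdot|$ are Euclidean. Let $x:\X\to\R$ be a Lipschitz function with $|Dx|\le1$, and let $U\subset\{0<x<1\}$ be bounded and open. For $K>1$, let $\mathcal W_K$ be the set of measurable functions $\rho:U\to[1/K,K]$. It is a complete metric space under the $L^1(U)$ distance. We extend each $\rho$ by $1$. Then $(\X,d,\rho\mu)$ is a PI space with the same $|Du|$ and the same $\hat d$, and its Laplacian is linear.

By a \emph{profile} we mean a continuous function $V\ge0$ on $\ol U$ that vanishes at some point of $U\cap\{x=1/2\}$ and satisfies $V\ge1$ on $\partial U\cap\{0<x<1\}$.

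\begin{lem}[Generic non-convergence]\label{lem baire}
Let $\iota\in\{1,-1\}$. If $\iota=-1$, assume that $G(p)\le C(1+p^2)$. Suppose that there are $c,L>0$ with the following property. For every $\rho_0$ in a dense subset of $\mathcal W_K$ and every $\delta_0>0$, there are a profile $V$, positive numbers $\vep_j,\gamma_j\to0$, weights $\rho_j\in\mathcal W_K$ and Lipschitz functions $\psi_j$ such that
\[
\|\rho_j-\rho_0\|_{L^1(U)}\le\delta_0,\qquad|D\psi_j|\le L,\qquad\psi_j\to x+\iota V\ \text{uniformly in }U,
\]
and
\begin{equation}\label{barrier}
\iota\int\big(\vep_j\la D\psi_j,D\varphi\ra+G(|D\psi_j|)\varphi\big)\rho_j\ge c\int\varphi\rho_j-\gamma_j\vep_j\int|D\varphi|
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $U$.

Then there is $\eta>0$ such that the following holds for every $\rho$ in a residual subset of $\mathcal W_K$. There are arbitrarily small $\vep$ for which \eqref{parG}, posed in $(\X,d,\rho\mu)$, has no solution in $(0,1)\times U$ with $|u-x|\le\eta$.
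\end{lem}

\begin{proof}
The function $G$ is continuous and bounded below, and it grows at most quadratically if $\iota=-1$. So there is $A>0$ such that
\begin{equation}\label{Gcont}
\iota G(p)\ge\iota G(p')-c/4-A(p-p')^2\quad\text{for }p\ge0,\ 0\le p'\le L.
\end{equation}
Fix $\eta\in(0,1/10)$ with $32\eta+2A(32\eta)^2\le c/4$ and $4A(33\eta)^2\le c/4$. We claim that, given $\rho_0$ and $\delta_0$, no such solution exists for $\vep=\vep_j$ if $j$ is large and $\rho$ lies in a small ball around $\rho_j$. The claim shows that, for each $n$, the weights for which some $\vep<1/n$ admits no such solution contain a dense open set. The lemma then follows.

Suppose that $u$ is such a solution, with $\vep=\vep_j$. Put
\[
\beta=\eta\big(4-32(x-\tfrac12)^2-32(t-\tfrac12)^2\big),\qquad s=\iota(u-\psi_j)+\beta.
\]
Then $|D\beta|,|\partial_t\beta|\le32\eta$ and $|s+V-\beta|\le\eta+o(1)$ as $j\to\infty$. For large $j$ we therefore have $s\le6\eta$ everywhere and $s<0$ outside a compact subset of $(0,1)\times U$. Moreover, $s\ge2\eta$ on a nonempty open set independent of $j$.

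Let $\Phi(s)=(e^{4As/\vep}-1)_+$ and test \eqref{parG} with $\varphi=\Phi(s)$. We have $\iota(Du-D\psi_j)=Ds-D\beta$ and $\iint\rho\,\Phi(s)\partial_ts=0$. Using \eqref{Gcont} and the choice of $\eta$, we obtain
\begin{multline*}
\vep\iint\rho\,\Phi'(s)|Ds|^2+\iota\iint\rho\big(\vep\la D\psi_j,D\varphi\ra+G(|D\psi_j|)\varphi\big)\\
\le\iint\rho\Big(\frac c2\varphi+2A\varphi|Ds|^2+32\eta\vep|D\varphi|\Big).
\end{multline*}
By density, \eqref{barrier} applies to $\varphi(t,\cdot)$ for a.e.\ $t$. Also $4A\varphi\le\vep\Phi'(s)\le4A(\varphi+1)$. Once $K\gamma_j\le\eta$, it follows that
\[
\frac\vep2\iint\rho\,\Phi'|Ds|^2+\frac c2\iint\rho\varphi\le33\eta\vep\iint\rho\,\Phi'|Ds|+C\iint|\rho-\rho_j|(\varphi+\Phi'|Ds|).
\]
We apply Young's inequality to both terms containing $|Ds|$ on the right, and recall that $s\le6\eta$. This gives
\[
\frac c4\iint\rho\varphi\le\frac c4K\mu(U)+C_j\|\rho-\rho_j\|_{L^1(U)},
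\]
with $C_j$ independent of $u$ and $\rho$. The left-hand side is at least $c'(e^{8A\eta/\vep_j}-1)$, where $c'>0$ is independent of $j$, $u$ and $\rho$. This is impossible when $j$ is large and $C_j\|\rho-\rho_j\|_{L^1(U)}<1$.
\end{proof}

For $0<a<1<b$ we write $\theta=(b-1)/(b-a)$, so that $\theta a+(1-\theta)b=1$.

\subsection{A counterexample in the weighted plane}

\begin{prop}[Necessity of the second inequality]\label{prop plane}
Assume that no $\lambda\in\R$ satisfies $G(p)\le\lambda p(p-1)$ for all $p\ge0$. Let $\X=\R^2$, with coordinates $(x,y)$ and the Lebesgue measure, and let $U=(0,1)\times(-1,1)$. Then the hypotheses of Lemma~\ref{lem baire} hold with $\iota=1$ and some $K$.
\end{prop}

\begin{proof}
By assumption there are $0<a<1<b$ with $\frac{G(b)}{b(b-1)}>\frac{G(a)}{a(a-1)}$. This means that
\[
\theta\,G(a)/a+(1-\theta)\,G(b)/b>0.
\]
Mollifying a step function, we find a smooth positive $1$-periodic function $P$ with $\int_0^1P=1$ and $\int_0^1G(P)/P>0$. Hence there are smooth $1$-periodic functions $Y$, $B$ and a constant $c\in(0,G(2)/2)$ such that
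\[
1+Y'=P,\qquad G(P)-PB'\ge2c.
\]
Let $K=\max e^{|B|}\cdot\max\{\max P,1/\min P\}$.

The smooth weights $\rho_0$ on $\ol U$ that equal $1$ near $\{y=0\}$ are dense in $\mathcal W_K$. Given such a weight and $\delta_0$, choose $\delta\in(0,1/4)$ with $6K\delta\le\delta_0$ and $\rho_0=1$ for $|y|\le3\delta$. Let $V(y)$ be smooth, even and convex, with $V(0)=0$ and $V'=2$ on $[\delta,\infty)$. Then $V$ is a profile. For $i=1,2$, let $\kappa_i(y)\in[0,1]$ be a smooth cutoff that equals $1$ for $|y|\le i\delta$ and $0$ for $|y|\ge(i+1)\delta$. With $Y$, $B$ and $P$ evaluated at $x/\vep$, define
\[
\psi_\vep=x+V+\vep\kappa_2Y,\qquad\tilde P=1+\kappa_2Y',\qquad\rho_\vep=\rho_0\,e^{\kappa_1B}/\tilde P.
\]
Then $\rho_\vep\in\mathcal W_K$, and $\rho_\vep=\rho_0$ for $|y|\ge3\delta$. Since $\rho_\vep\partial_x\psi_\vep=\rho_0e^{\kappa_1B}$, and $\tilde P=P$ where $\kappa_1\ne0$, we have
\[
\nabla\psi_\vep=(\tilde P,V')+O(\vep),\qquad\vep\rho_\vep^{-1}\operatorname{div}(\rho_\vep\nabla\psi_\vep)=\kappa_1PB'+O(\vep).
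\]

Put $\Gamma=G\big((\tilde P^2+V'^2)^{1/2}\big)$. Where $\kappa_1\ne0$, monotonicity gives $\Gamma-PB'\ge2c$. Where $\kappa_1\ne1$, we have $|V'|=2$ and $\Gamma\ge G(2)\ge2c$. Hence $\Gamma-\kappa_1PB'\ge2c$ everywhere. For small $\vep$ it follows that
\[
-\vep\operatorname{div}(\rho_\vep\nabla\psi_\vep)+\rho_\vep G(|\nabla\psi_\vep|)\ge c\rho_\vep\quad\text{in }U.
\]
This gives \eqref{barrier}, and we can take $L=\max P+3$.
\end{proof}

\subsection{A counterexample in a limit of graphs}
Assume now that no $\lambda\in\R$ satisfies $G(p)\ge\lambda(p-1)$ for all $p\ge0$. Then there are rational numbers $0<a<1<b$ with $\frac{G(b)}{b-1}<\frac{G(a)}{a-1}$, that is,
\begin{equation}\label{Gbar}
\ol G:=\theta G(a)+(1-\theta)G(b)<0.
\end{equation}
We build a space by gluing lines, in the manner of Laakso \cite{La} and of Cheeger and Kleiner \cite{CK}. The number of lines glued at each generation tends to infinity, so we verify the PI property directly.

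Let $m\ge2$ be the denominator of $\theta$. Put $N_n=n+1$, $\ell_0=1$ and $\ell_n=\ell_{n-1}/(4mN_n)$ for $n\ge1$. Define the \emph{positions of generation $n$} by
\[
Z_{n,k}=\ell_n\Big(\Z+k(1-\theta)+\frac1{2m}\Big),\qquad0\le k\le N_n.
\]
They are odd multiples of $\ell_n/(2m)$, while the positions of earlier generations are even multiples of it. The sets $Z_{n,k}$ and $Z_{n,k+1}$ are at distance at least $\ell_n/m$.

Let $I_n=\{0,\dots,N_n-1\}$. The metric graph $\X_n$ is obtained from $\R\times I_1\times\dots\times I_n$ as follows. We identify $(x,\omega)$ with $(x,\omega')$ whenever $\omega$ and $\omega'$ differ in only one coordinate $i$, with $\{\omega_i,\omega_i'\}=\{k-1,k\}$ and $x\in Z_{i,k}$. Each point is identified with at most one other point. Thus $\X_n$ has valence at most $4$, and its edges have length at least $\ell_n/(2m)$.

The path metrics of the graphs $\X_n$ define an increasing sequence of pseudometrics on $\R\times\prod_nI_n$. Let $d$ be their limit. While moving a distance $\ell_n$ in the variable $x$, one can change $\omega_n$ by one unit, and this can be done for all $n$ simultaneously. Hence
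\begin{equation}\label{dist}
|x-x'|\le d\big((x,\omega),(x',\omega')\big)\le|x-x'|+2\sup_n\ell_n|\omega_n-\omega_n'|.
\end{equation}
Let $\X$ be the associated metric space. It is proper by \eqref{dist}. Let $\mu$ be the image of the product of the Lebesgue measure and the uniform probability measures on the $I_n$. Points are identified only over countably many values of $x$. We write $\partial$ for the derivative in $x$ along the lines $\R\times\{\omega\}$.

\begin{lem}[Structure of the limit space]\label{lem PI}
The space $(\X,d,\mu)$ is a PI space, and $|Dv|=|\partial v|$ a.e.\ for all $v\in N^{1,2}_{loc}(\X)$.
\end{lem}

\begin{proof}
All constants here depend only on $m$. Fix $z=(x,\omega)$ and $r>0$, and let $n\ge1$ be the least index with $\ell_n\le r$. Put $I=(x-r,x+r)$. Let $A$ be the set of words in $I_1\times\dots\times I_{n-1}$ whose lines meet the ball of radius $r$ around the projection of $z$ in $\X_{n-1}$. If $n=1$, then $A$ consists of the empty word. If $n\ge2$, then $r<\ell_{n-1}$, so this ball meets boundedly many edges. In both cases $\#A\le C$, and the segments $I\times\{w\}$, $w\in A$, form a connected set. Let
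\[
J_n=\{j\in I_n:|j-\omega_n|\le1+mr/\ell_n\},\qquad J_k=I_k\ \ (k>n),\qquad R=I\times A\times\prod_{k\ge n}J_k.
\]
Changing $\omega_n$ by $j$ units requires length at least $(j-1)\ell_n/m$. Together with \eqref{dist}, this gives $B_r(z)\subset R\subset B_{Cr}(z)$. The measure $\mu(R)$ is comparable to
\[
\phi(r)=\frac r{N_1\cdots N_{n-1}}\min\Big\{1,\frac r{N_n\ell_n}\Big\}.
\]
The function $\phi$ is continuous and is piecewise a multiple of $r$ or of $r^2$. So $\phi(2r)\le4\phi(r)$, and $\mu$ is doubling.

Let $v$ be a bounded measurable function with an upper gradient $g\in L^2(R)$. On almost every line, $v$ is absolutely continuous and $|\partial v|\le g$. For $k\ge n$, let $E_k$ denote averaging over $\omega_k\in J_k$. The restrictions of $v$ to two lines that differ by one unit in $\omega_k$ agree on an $\ell_k$-periodic set. So the $L^2(I)$ norm of their difference is at most $\ell_k$ times that of its derivative. The Poincar\'e inequality on the discrete interval $J_k$ then gives
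\[
\|v-E_kv\|_{L^2(R)}\le C\,\#J_k\,\ell_k\,\|g\|_{L^2(R)}.
\]
The $E_k$ are commuting contractions, and $\sum_{k\ge n}\#J_k\,\ell_k\le Cr$. Hence the average $\bar v$ of $v$ over all coordinates $k\ge n$ satisfies $\|v-\bar v\|_{L^2(R)}\le Cr\|g\|_{L^2(R)}$. The function $\bar v$ lives on a connected union of boundedly many segments of length $2r$, and $\|\partial\bar v\|_{L^2(R)}\le\|g\|_{L^2(R)}$. It therefore differs from a constant by at most $Cr\|g\|_{L^2(R)}$ in $L^2(R)$. This proves the Poincar\'e inequality.

The inequality $|\partial v|\le|Dv|$ follows as above. For the converse we may assume by density that $v$ is Lipschitz. Let $v_n$ be its average over the coordinates $k>n$. It is a Lipschitz function on the graph $\X_n$, so $|Dv_n|\le|\partial v_n|$ a.e. We have $v_n\to v$ uniformly, and $\partial v_n\to\partial v$ in $L^2_{loc}$ by martingale convergence. Lower semicontinuity gives $|Dv|\le|\partial v|$.
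\end{proof}

\begin{prop}[Necessity of the first inequality]\label{prop graph}
Assume \eqref{Gbar} and $G(p)\le C(1+p^2)$. Let $\X$ be the space above and $U=\{0<x<1\}$. Then the hypotheses of Lemma~\ref{lem baire} hold with $\iota=-1$, $V=0$ and $K=\max\{b,1/a\}$.
\end{prop}

\begin{proof}
Fix a large $n$, and write $N=N_n$, $\ell=\ell_n$ and $\vep=\ell\sqrt N$. On the lines with $\omega_n=k$, let $P=b$ on $Z_{n,k}+(0,(1-\theta)\ell)$ and $P=a$ elsewhere. Put $h=(b-1)(1-\theta)\ell=(1-a)\theta\ell$. On the same lines, define $y$ by $\partial y=P-1$ and $y=kh$ over $Z_{n,k}$. Then $y=(k+1)h$ over $Z_{n,k+1}$. Hence $y$ respects the gluing and is Lipschitz on $\X$, with $0\le y\le Nh$. The function $\psi_n=x+y$ satisfies $\partial\psi_n=P\le b$, and $\psi_n\to x$ uniformly as $n\to\infty$.

We first show that
\begin{equation}\label{subh}
\int P\,\partial v\le0
\end{equation}
for every compactly supported Lipschitz $v\ge0$ that vanishes on $\{y=Nh\}$. Fix all coordinates of $\omega$ except $\omega_n$. Let $S_k$ be the sum of the values of $v$ at the points with $x\in Z_{n,k}$ and $y=kh$. The integral of $P\,\partial v$ over the line $\omega_n=k$ is $(b-a)(S_{k+1}-S_k)$. Summing over $k$ gives $(b-a)(S_N-S_0)\le0$, which proves \eqref{subh}.

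Lipschitz weights $\rho_0$ are dense in $\mathcal W_K$. Given such a weight and $\delta\in(0,1)$, put
\[
\kappa=\frac1\delta\Big(\frac y{Nh}-1+\delta\Big)_+,\qquad\tau=(1-\kappa)\rho_0,\qquad\rho_n=\tau+\frac\kappa P.
\]
Then $\rho_n\in\mathcal W_K$ and $\|\rho_n-\rho_0\|_{L^1(U)}\le K(\delta+1/N)$. This is at most $\delta_0$ if $\delta$ is small and $n$ is large. Also $|\partial\kappa|+|\partial\tau|\le C/(N\ell)$, where from now on $C$ may depend on $\delta$ and $\rho_0$ but not on $n$.

Let $\varphi\ge0$ be Lipschitz with compact support in $U$. We have $\rho_nP=\tau P+\kappa$, and $\tau$ vanishes on $\{y=Nh\}$. By \eqref{subh},
\[
\vep\int\rho_nP\,\partial\varphi=\vep\int P\,\partial(\tau\varphi)-\vep\int(P\,\partial\tau+\partial\kappa)\varphi\le\frac C{\sqrt N}\int\varphi.
\]
Next, $\rho_nG(P)=\tau G(P)+\kappa G(P)/P$. On each line the functions $G(P)$ and $G(P)/P$ are $\ell$-periodic. Both have mean at most $\ol G$, since $G(P)/P\le G(P)$. Each differs from its mean by the derivative of a function bounded by $C\ell$. Integrating by parts and using $\tau+\kappa\ge1/K$, we get
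\[
\begin{aligned}
\int\rho_nG(P)\varphi&\le\ol G\int(\tau+\kappa)\varphi+C\ell\int\big(|\partial(\tau\varphi)|+|\partial(\kappa\varphi)|\big)\\
&\le\Big(\frac{\ol G}K+\frac CN\Big)\int\varphi+\frac{C\vep}{\sqrt N}\int|\partial\varphi|.
\end{aligned}
\]
For large $n$ these two estimates give \eqref{barrier} with $c=|\ol G|/(2K^2)$ and $\gamma_n=C/\sqrt{N_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The implication (a)$\Rightarrow$(b) is Theorem~\ref{thm conv} with $f=1$ and $\zeta=0$. The implication (b)$\Rightarrow$(c) is trivial.

Assume that (a) fails. If the first inequality in \eqref{G} held with some $\lambda_1$ and the second with some $\lambda_2$, then letting $p\to1$ from both sides would give $\lambda_1=\lambda_2$. This number would be positive because $G(2)>0$. So one of the two inequalities fails for every $\lambda$.

If the second one fails for every $\lambda$, we use Proposition~\ref{prop plane} and take $\Omega=(0,2)\times(-2,2)$. Otherwise $G$ grows at most quadratically, and we use Proposition~\ref{prop graph} and take $\Omega=\{0<x<2\}$. In both spaces $|Dx|=1$, and every competitor in \eqref{ess} is $1$-Lipschitz along the lines in the $x$ direction. Hence $|\nabla^\pm x|\equiv1$ and $\hat d(\cdot,\pO)=x$ in $U$. The set $\Omega$ is admissible. By Lemma~\ref{lem baire} and Baire's theorem, (c) fails in $(\X,d,\rho\mu)$ for generic $\rho\in\mathcal W_K$.
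\end{proof}

\section{Time-dependent Hamilton-Jacobi equations}\label{sec:evol}

We now work under the assumptions of Theorem~\ref{thm evol}(i). Solutions of \eqref{par} are understood as in Section~\ref{sec:nec}. In addition, they are bounded on bounded time intervals and belong to $C([0,\infty);L^2(\X))$. The function $H$ has a supporting line at every $q>0$, so it is convex. It also satisfies $H(p)\le C(1+p^2)$.

\subsection{Comparison and perturbed test functions}
Let $O\subset\X$ be open. Let $v$ have the regularity just described, with $\vep\Delta v(t)=h(t)\in L^1(O)$ in $O$ for a.e.\ $t$. We call $v$ a subsolution if $\partial_tv+H(|Dv|)\le h$, and a supersolution if the reverse inequality holds.

\begin{lem}[Comparison principle]\label{lem comp}
Let $v$ be a subsolution and $w$ a supersolution in $(t_1,t_2)\times O$. If $v(t_1)\le w(t_1)$ in $O$ and $(v(t)-w(t))_+\in N_0^{1,2}(O)$ for a.e.\ $t$, then $v\le w$ in $(t_1,t_2)\times O$.
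\end{lem}

\begin{proof}
Let $0<\theta<1$, $p=|Dv|$ and $p'=|Dw|$. By convexity and monotonicity,
\[
H(p')-\theta H(p)\le(1-\theta)H\Big(\frac{|p'-\theta p|}{1-\theta}\Big)\le C(1-\theta)+\frac C{1-\theta}(p'-\theta p)^2.
\]
We may assume that $C\ge\sup|v|$. Put $s=(\theta v-w-C(1-\theta)(1+t))_+$, so that $s\le(v-w)_+$. Let $\Phi(s)=e^{\Lambda s}-1$ with $\vep\Lambda=C/(1-\theta)$. Test the inequality for $v$ with $\theta\Phi(s)$ and that for $w$ with $\Phi(s)$, and subtract. By \eqref{mono},
\[
\int_O\Phi(s)\,\partial_ts\le\int_{O\cap\{s>0\}}\Big(\frac C{1-\theta}\Phi(s)-\vep\Phi'(s)\Big)(p'-\theta p)^2\le0.
\]
Since $s(t_1)=0$, we get $s=0$. Now let $\theta\to1$.
\end{proof}

Comparison with constants gives $|u_\vep|\le\max|g|$. Let $u^*$ and $u_*$ be the half-relaxed limits of $u_\vep$ on $[0,\infty)\times\X$. Following Evans' perturbed test function method \cite{Ev}, we use the stationary solutions of Section~\ref{sec:conv} in place of smooth test functions.

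\begin{prop}[Inequalities for the half-relaxed limits]\label{prop test}
Let $\zeta$ be Lipschitz on $\X$, let $k\in C^1(\R)$ and let $q>0$.
\begin{enumerate}
\item[(A)] Let $u^*-\zeta(x)-k(t)$ have a local maximum at $(t_0,x_0)$, where $t_0>0$ or $u^*(0,x_0)>g(x_0)$. If $q<|\nabla^-\zeta|(x_0)$, then $k'(t_0)\le-H(q)$. If $\zeta$ is $q$-Lipschitz near $x_0$, then $k'(t_0)\le H(2q)$.
\item[(B)] Let $u_*-\zeta(x)-k(t)$ have a local minimum at $(t_0,x_0)$, where $t_0>0$ or $u_*(0,x_0)<g(x_0)$. If $\zeta$ is $q$-Lipschitz near $x_0$, then $k'(t_0)\ge-H(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
For small $r$, the interior $O$ of $\ol{B_r(x_0)}$ is admissible, and $d(x_0,\cdot)=r$ on $\partial O$. The Hamiltonian $H(p)-H(q)$ satisfies \eqref{H} with $f=q$. Let $w_\vep[q,\zeta]$ be a corresponding solution of \eqref{visc} in $O$.

(A) We may assume that the maximum is $0$, and we add $(t-t_0)^2$ to $k$. Suppose that one of the two assertions fails. Then $k'$ satisfies the strict reverse inequality on a short interval $[t_1,t_2]$, where $t_1<t_0<t_2$ or $0=t_1=t_0<t_2$. For some arbitrarily small $r$ and all small $\vep$, we construct functions $b_\vep$ on $O$ such that $b_\vep+k$ is a supersolution and
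\begin{equation}\label{b}
(\zeta-b_\vep)_+\in N_0^{1,2}(O),\qquad b_\vep\ge\zeta-Cr,\qquad b^*(x_0)<\zeta(x_0).
\end{equation}
Here $b^*$ is the upper half-relaxed limit of $b_\vep$, and $C$ is independent of $r$.

Suppose first that $q<|\nabla^-\zeta|(x_0)$ and $k'>-H(q)$. There are points $y$ arbitrarily close to $x_0$ with $\zeta(y)+q\,d(x_0,y)<\zeta(x_0)$. Take $r$ slightly less than $d(x_0,y)$. A geodesic from $x_0$ to $y$ then leaves $O$ at a point $y'$ with $\zeta(y')+qr<\zeta(x_0)$. By Propositions~\ref{prop exist} and~\ref{prop upper}, $b_\vep=w_\vep[q,\zeta]$ has the required properties.

Suppose next that $\zeta$ is $q$-Lipschitz near $x_0$ and $k'>H(2q)$. Take $b_\vep=\zeta(x_0)+qr-w_\vep[2q,0]$. Then $\vep\Delta b_\vep\le H(2q)$, so $b_\vep+k$ is a supersolution. By Theorem~\ref{thm conv}, $w_\vep[2q,0]\to2q\,d(\cdot,\partial O)$ uniformly in $O$, and \eqref{b} follows.

There is $c>0$ such that $u_\vep(t_1)\le\zeta+k(t_1)-c$ in a fixed neighborhood of $x_0$ for small $\vep$. This comes from the term $(t-t_0)^2$ if $t_0>0$, and from $u^*(0,x_0)>g(x_0)$ if $t_0=0$. Choose $r$ as above with $Cr<c$. For any $\delta>0$ and small $\vep$, we also have $u_\vep\le\zeta+k+\delta$ in $(t_1,t_2)\times O$. Lemma~\ref{lem comp} and \eqref{b} now give $u_\vep\le b_\vep+k+\delta$ there. Hence
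\[
\zeta(x_0)+k(t_0)=u^*(t_0,x_0)\le b^*(x_0)+k(t_0),
\]
which contradicts \eqref{b}.

(B) Suppose that $k'(t_0)<-H(q')$ for some $q'>q$, and take $b_\vep=w_\vep[q',\zeta]$. Then $b_\vep+k$ is a subsolution for $t$ near $t_0$. By Theorem~\ref{thm conv}, $b_\vep$ converges uniformly in $O$ to
\[
b=\min_{y\in\partial O}\{\zeta(y)+q'd(\cdot,y)\}.
\]
We have $b\le\zeta+Cr$ and $b(x_0)\ge\zeta(x_0)+(q'-q)r$. The last paragraph of the proof of (A), with the inequalities reversed, gives a contradiction.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm evol}]
(i) We first check the initial condition. Suppose that $u^*(0,y)>g(y)$. Let $(t_0,x_0)$ maximize $u^*(t,x)-q\,d(x,y)-(H(2q)+1)t$. For large $q$ the point $x_0$ is close to $y$, so $u^*(t_0,x_0)\ge u^*(0,y)>g(x_0)$. This contradicts the second assertion of (A). Hence $u^*(0,\cdot)\le g$. In the same way, (B) gives $u_*(0,\cdot)\ge g$.

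Since $\X$ is compact and geodesic, the function $u$ in \eqref{HL} is bounded and continuous, with $u(0,\cdot)=g$. It obeys the usual semigroup identity
\[
u(t,x)=\min_y\{u(t-h,y)+hL(d(x,y)/h)\},\qquad0<h<t.
\]
This implies that $u$ also satisfies (A) and (B) for $t_0>0$. Indeed, at a local maximum of $u-\zeta-k$ we get
\[
\zeta(x_0)-\zeta(y)+k(t_0)-k(t_0-h)\le hL(d(x_0,y)/h)
\]
for small $h$ and all $y$ near $x_0$. The choice $y=x_0$ gives $k'(t_0)\le0$. If $q<|\nabla^-\zeta|(x_0)$, the choice $h=d(x_0,y)/v$ gives $qv+k'(t_0)\le L(v)$ for every $v>0$. By convex duality, $k'(t_0)\le-H(q)$. At a local minimum, the reverse of the displayed inequality holds for a minimizing point $y$, and $y\to x_0$ as $h\to0$. Then $L(v)\ge qv-H(q)$ gives (B).

Now let $(v,w)$ be either $(u^*,u)$ or $(u,u_*)$. We show that $v\le w$. If not, then for a small $\delta>0$ and every $\tau>0$ the function
\[
v(t,x)-w(t',y)-\frac{d(x,y)^2+(t-t')^2}{2\tau}-\delta t
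\]
attains a maximum, which is bounded below by a positive constant. Since $v(0,\cdot)\le w(0,\cdot)$, we have $t,t'>0$ at a maximum point when $\tau$ is small. Put $p=d(x,y)/\tau$ at this point. By (B) and the continuity of $H$, we have $(t-t')/\tau\ge-H(p)$. By (A), we have $\delta+(t-t')/\tau\le-H(p)$; here we use the first assertion if $p>0$, and the second with $q\to0$ if $p=0$. These two inequalities are incompatible. Thus $u^*\le u\le u_*$, which proves (i).

(ii) A function $u_\vep$ solves \eqref{par} if and only if $(u_\vep+tH(q))/q$ solves \eqref{parG} with $G=G_q$. Take the weighted space constructed for $G_q$ in the proof of Theorem~\ref{thm main}, and let $\psi=x$. The conclusion follows from Lemma~\ref{lem baire}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} L.~Ambrosio and J.~Feng. On a class of first order Hamilton-Jacobi equations in metric spaces. \emph{J. Differential Equations} 256 (2014).

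\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Invent. Math.} 195 (2014).

\bibitem{BP} G.~Barles and B.~Perthame. Exit time problems in optimal control and vanishing viscosity method. \emph{SIAM J. Control Optim.} 26 (1988).

\bibitem{BB} A.~Bj\"orn and J.~Bj\"orn. \emph{Nonlinear Potential Theory on Metric Spaces}. European Mathematical Society, 2011.

\bibitem{BMP} L.~Boccardo, F.~Murat and J.-P.~Puel. R\'esultats d'existence pour certains probl\`emes elliptiques quasilin\'eaires. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 11 (1984).

\bibitem{CMS} F.~Camilli, C.~Marchi and D.~Schieborn. The vanishing viscosity limit for Hamilton-Jacobi equations on networks. \emph{J. Differential Equations} 254 (2013).

\bibitem{Ch} J.~Cheeger. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.} 9 (1999).

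\bibitem{CK} J.~Cheeger and B.~Kleiner. Inverse limit spaces satisfying a Poincar\'e inequality. \emph{Anal. Geom. Metr. Spaces} 3 (2015).

\bibitem{CL} M.~G.~Crandall and P.-L.~Lions. Viscosity solutions of Hamilton-Jacobi equations. \emph{Trans. Amer. Math. Soc.} 277 (1983).

\bibitem{Da} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987).

\bibitem{DP} G.~De~Cecco and G.~Palmieri. Integral distance on a Lipschitz Riemannian manifold. \emph{Math. Z.} 207 (1991).

\bibitem{Ev} L.~C.~Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989).

\bibitem{GS} W.~Gangbo and A.~\'Swi\k{e}ch. Metric viscosity solutions of Hamilton-Jacobi equations depending on local slopes. \emph{Calc. Var. Partial Differential Equations} 54 (2015).

\bibitem{GHN} Y.~Giga, N.~Hamamuki and A.~Nakayasu. Eikonal equations in metric spaces. \emph{Trans. Amer. Math. Soc.} 367 (2015).

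\bibitem{GTT} N.~Gigli, L.~Tamanini and D.~Trevisan. Viscosity solutions of Hamilton-Jacobi equation in $\mathrm{RCD}(K,\infty)$ spaces and applications to large deviations. arXiv:2203.11701.

\bibitem{HK} P.~Haj{\l}asz and P.~Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145 (2000).

\bibitem{HR} M.~Hino and J.~A.~Ram\'irez. Small-time Gaussian behavior of symmetric diffusion semigroups. \emph{Ann. Probab.} 31 (2003).

\bibitem{KZ} S.~Keith and X.~Zhong. The Poincar\'e inequality is an open ended condition. \emph{Ann. of Math.} 167 (2008).

\bibitem{La} T.~J.~Laakso. Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality. \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem{LS} P.-L.~Lions and P.~E.~Souganidis. Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions. \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 28 (2017).

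\bibitem{LSZ} Q.~Liu, N.~Shanmugalingam and X.~Zhou. Equivalence of solutions of eikonal equation in metric spaces. \emph{J. Differential Equations} 272 (2021). arXiv:2005.13405.

\bibitem{LSZ2} Q.~Liu, N.~Shanmugalingam and X.~Zhou. Discontinuous eikonal equations in metric measure spaces. arXiv:2308.06872.

\bibitem{LW} Q.~Liu and M.~B.~P.~Wiranata. Monge solutions of time-dependent Hamilton-Jacobi equations in metric spaces. arXiv:2502.04715.

\bibitem{No} J.~R.~Norris. Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds. \emph{Acta Math.} 179 (1997).

\bibitem{OS} S.~Ohta and K.~Suzuki. Integral Varadhan formula for non-linear heat flow. arXiv:2403.04102.

\bibitem{Ra} J.~A.~Ram\'irez. Short-time asymptotics in Dirichlet spaces. \emph{Comm. Pure Appl. Math.} 54 (2001).

\bibitem{St} K.-T.~Sturm. On the geometry defined by Dirichlet forms. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications}, Progr. Probab. 36, Birkh\"auser, 1995.

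\end{thebibliography}

\end{document}
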